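\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\medskip}

\title{Homomorphisms of planar graphs -- density and order structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence of homomorphisms orders finite graphs, and by a theorem of Welzl
this order is dense above~$K_2$. We prove that it remains dense when restricted
to planar graphs, which answers a question of Nešetřil. We then strengthen this:
if $G<H$ are planar and $H$ is not bipartite, then every countable poset can be
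represented by planar graphs that lie strictly between $G$ and~$H$.
\end{abstract}

\section{Introduction}

The best known coloring theorems for planar graphs can be read as statements about
an order. The Four Color Theorem says that $K_4$ is its greatest element, and
Grötzsch's theorem says that $K_3$ is comparable with all of its elements. This paper
is about the intervals of that order. For general background see~\cite{HN}.

Graphs are finite, simple and nonempty. A \emph{homomorphism} from $G$ to $H$ is a
mapping $V(G)\to V(H)$ that takes edges to edges. We write $G\to H$ if one exists,
and $G<H$ if $G\to H$ and $H\not\to G$. A pair $G<H$ from some class of graphs is a
\emph{gap} of that class if no $F$ in the class satisfies $G<F<H$. The disjoint union
of $G$ and $H$ is denoted by $G+H$.

Welzl~\cite{Welzl} proved that, up to homomorphic equivalence, the only gap in the class
of all graphs is $K_1<K_2$. The usual short proof (see~\cite{HN}) puts the graph
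$G+(H\times X)$ between $G$ and~$H$, where $X$ has large odd girth and large chromatic
number. Nothing of this kind is available for planar graphs. The following problem is
due to Nešetřil, and to our knowledge it has remained open; see~\cite{Aspects} for
its background and~\cite{NN1} for density in minor-closed classes.

\begin{question}\label{q:density}
Is $K_1<K_2$ the only gap in the class of planar graphs?
\end{question}

There is a real reason to expect other gaps. Call a graph $X$ \emph{$H$-free} if
$H\not\to X$. Nešetřil and Ossona de Mendez~\cite{NO} proved that for every connected~$H$
with an edge there is a single $H$-free graph $D$ to which all $H$-free planar graphs map.
If $H$ and $D$ were both planar, then $D<D+H$ would be a planar gap. (This is the
correspondence between gaps and dualities of Nešetřil and Tardif~\cite{NT}.)
When $H$ is an odd cycle, the degree bounds of Naserasr~\cite{Naserasr} and of Naserasr,
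Sen and Sun~\cite{NSS} show that $D$ is not planar. For $H=K_3$ this excludes
a gap directly below~$K_3$. Our first result excludes all remaining gaps.

\begin{theorem}\label{t:density}
Let $G<H$ be planar graphs with $H$ not bipartite. Then $G<F<H$ for some planar graph~$F$.
\end{theorem}

If $G<H$ and $H$ is bipartite, then the pair is equivalent to $K_1<K_2$. So the answer to
Question~\ref{q:density} is positive.

One may ask next how complicated the intervals are. A poset $(P,\le)$ is
\emph{represented} by graphs $F_p$ ($p\in P$) if $p\le q$ holds exactly when
$F_p\to F_q$. Hubička and Nešetřil~\cite{HuN2} showed that planar graphs represent
every countable poset, and Nešetřil and Nigussie~\cite{NN2} found many classes of
series-parallel graphs that do so. Fiala, Hubička, Long and Nešetřil~\cite{FHLN}
proved that every countable poset is represented within each interval of the order of
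all graphs, apart from the gap. Their graphs come from the sparse incomparability lemma
and related constructions, and are not planar in general. Our second result is the
planar version of their theorem.

\begin{theorem}\label{t:universal}
Let $G<H$ be planar graphs with $H$ not bipartite. Then every countable poset can be
represented by planar graphs $F$ satisfying $G<F<H$.
\end{theorem}

The plan of the proof is taken from Šámal's work on cycle-continuous
mappings~\cite{Samal}. He joins mutually incomparable graphs across small cuts in the
pattern of a tree, shows that every mapping between two such graphs is guided by a
homomorphism of the patterns, and then uses the universality of oriented
paths~\cite{HuN1}. His incomparable graphs are two critical snarks. Ours have to lie in a
prescribed interval, and most of the paper is spent on finding them. They are themselves
trees of small gadgets made from~$H$. The same gadgets are glued once at vertices
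and once along edges, and the two results turn out to be incomparable.

Two further ideas are borrowed. Attaching gadgets repeatedly to force large degrees in a
target graph is the method of~\cite{Naserasr,NSS}, and long paths are used to keep
incomparable graphs apart in~\cite{FHLN}.

\section{Properties of planar graphs and their homomorphisms}

\subsection{Basics}

A \emph{core} is a graph whose every endomorphism is an automorphism. Every graph is
homomorphically equivalent to a subgraph that is a core. A connected core with at least three
vertices has no vertex of degree~1. A \emph{block} of a graph is a maximal 2-connected
subgraph, a bridge, or an isolated vertex. Each edge and each cycle lies in exactly one
block, and two blocks have at most one common vertex.

Gluing two planar graphs at a vertex or along an edge gives a planar graph. By Euler's
formula, the degrees of a planar graph with $n\ge3$ vertices sum to at most $6n-12$, and
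to at most $4n-8$ if the graph has no triangle.

\begin{lemma}\label{l:free}
Let $H$ be planar and let $X$ be $H$-free. Then $X$ contains no~$K_4$.
If $H=K_3$ or $H$ has no triangle, then $X$ has no triangle.
\end{lemma}

\begin{proof}
We have $H\to K_4$ by the Four Color Theorem~\cite{AH}. In the second case $H\to K_3$,
since triangle-free planar graphs are 3-colorable~\cite{Grotzsch}.
\end{proof}

An \emph{$H$-colored graph} is a graph $F$ with a fixed homomorphism $c:F\to H$. We call
$c(v)$ the \emph{color} of~$v$. A \emph{section} of $F$ is a homomorphism $\sigma:H\to F$
such that $\sigma(w)$ has color $w$ for every $w\in V(H)$. Sections are injective.

\begin{lemma}\label{l:section}
Let $H$ be a core and $F$ an $H$-colored graph. If $H\to F$, then $F$ has a section.
\end{lemma}

\begin{proof}
For a homomorphism $g:H\to F$, the mapping $\alpha=c\circ g$ is an automorphism of~$H$.
Take $\sigma=g\circ\alpha^{-1}$.
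\end{proof}

\subsection{Properties of a vertex split}

Fix a connected plane graph $H$ and a 2-connected subgraph $R$ of~$H$. For
$w\in V(R)$, divide the cyclic order of the edges at $w$ into two intervals, each containing
an edge of~$R$. Replace $w$ by two vertices $w'$ and $w''$, one for each interval, and
call the resulting graph~$H^w$. It is $H$-colored in the obvious way, with both $w'$ and
$w''$ of color~$w$. It stays planar when the edge $w'w''$ is added.

A \emph{diagram} is a planar graph with two kinds of edges, \emph{solid} and \emph{dashed},
and with vertices colored by~$V(H)$. The solid edges form a connected spanning $H$-colored
graph, the \emph{solid part}. The two ends of a dashed edge have the same color, and this
color belongs to~$V(R)$. To obtain the \emph{realization} of a diagram, replace every dashed
edge $ab$ by a new copy of $H^w$, where $w$ is the color of $a$ and~$b$, identifying $w'$
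with $a$ and $w''$ with~$b$.

\begin{lemma}\label{l:split}
Let $F$ be the realization of a diagram.
\begin{enumerate}
\item[(a)] $F$ is a connected planar $H$-colored graph.
\item[(b)] Every homomorphism from $F$ to an $H$-free graph maps the two ends of each dashed
edge to distinct vertices.
\item[(c)] Every section of $F$ maps $R$ into the solid part.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that we glue the planar graph $H^w+w'w''$ along an edge and then delete that edge.
For (b), a homomorphism from $H^w$ that identifies $w'$ and $w''$ gives a homomorphism
from~$H$.

For (c), let $\sigma$ be a section. Suppose that $\sigma(R)$ contains a vertex of some copy
of $H^w$ other than $w'$ and~$w''$. The graph $\sigma(R)$ has only one vertex of color~$w$,
so it contains at most one of $w'$,~$w''$. As it is 2-connected, it lies entirely in this copy.
Then $\sigma(w)$ is $w'$ or~$w''$. But each of these two vertices misses one of the edges of
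$R$ at~$w$, a contradiction. So $\sigma(R)$ has no such vertex, and all its edges are solid.
\end{proof}

\subsection{Two unavoidable vertices}

The next two lemmas say that certain local conditions cannot hold at all vertices of a planar
graph. Our gadgets will be designed to force exactly these conditions.

\begin{lemma}\label{l:euler1}
There is no planar graph $Y$ without $K_4$ in which every vertex $v$ has distinct neighbors
$x_1,x_2,x_3$ such that, for all $i<j$, the vertices $v,x_i,x_j$ have a common neighbor.
\end{lemma}

\begin{proof}
Suppose $Y$ is such a graph, drawn in the plane. If some triangle has a vertex in its interior,
choose such a triangle $Q$ with the fewest vertices in its interior, and call those vertices
\emph{inner}. Otherwise call all vertices inner. In both cases a triangle through an inner
vertex has no vertex in its interior. Among three triangles with a common edge, one has a vertex
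in its interior. Hence an edge at an inner vertex lies in at most two triangles.

Let $v$ be inner, and let $y_{ij}$ be a common neighbor of $v,x_i,x_j$. If two of the
$y_{ij}$ were the same vertex~$y$, then $vy$ would lie in three triangles. If $y_{12}=x_3$,
then $x_1x_3$ is an edge and $v,x_1,x_3,y_{13}$ form a~$K_4$. Symmetrically $y_{13}\ne x_2$
and $y_{23}\ne x_1$. So every inner vertex has degree at least~6.

The inner vertices cannot induce a graph of minimum degree at least~6. Thus $Q$ exists and
some edge joins it to an inner vertex. Let $Q$ and the inner vertices induce a graph with $n$
vertices. Its degrees sum to at least $6(n-3)+7>6n-12$, a contradiction.
\end{proof}

\begin{lemma}\label{l:euler2}
There is no triangle-free planar graph $Y$ of minimum degree at least~$3$ in which every vertex
$v$ of degree~$3$, with neighbors $x_1,x_2,x_3$, satisfies the following two conditions.
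\begin{enumerate}
\item[(i)] Each of $x_1,x_2,x_3$ has degree at least~$4$.
\item[(ii)] There is a vertex $x_4\notin\{x_1,x_2,x_3\}$ such that, for all $1\le i<j\le3$,
the vertices $x_i,x_j,x_4$ have a common neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Y$ is such a graph, drawn in the plane. If some 4-cycle has a vertex in its interior,
choose such a 4-cycle $Q$ with the fewest vertices in its interior, and call those vertices
\emph{inner}. Otherwise call all vertices inner. We claim that
\begin{enumerate}
\item[(1)] the interior of every 4-cycle through an inner vertex is a face, and
\item[(2)] some inner vertex has degree~3 and has an inner neighbor.
\end{enumerate}
If $Q$ does not exist, then (1) holds because 4-cycles have no chords, and (2) follows from
Euler's formula.

Suppose $Q$ exists. As $Y$ has no triangle, an inner vertex has at most two neighbors on~$Q$,
and if it has two, they are opposite. So there are at least two inner vertices. An inner vertex
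with two neighbors on $Q$ would divide the interior of $Q$ into the interiors of two 4-cycles,
and one of these would contradict the choice of~$Q$. Hence an inner vertex has at most one
neighbor on~$Q$. It follows that a 4-cycle through an inner vertex stays in the closed disc
bounded by~$Q$. It has fewer vertices in its interior than $Q$ has, and therefore none.
This gives~(1).

For (2), suppose that all inner vertices have degree at least~4. They cannot induce a graph of
minimum degree at least~4, so some edge joins them to~$Q$. Together with $Q$ they then induce a
graph, with $n$ vertices say, whose degrees sum to at least $4(n-4)+9>4n-8$. This is
impossible. So some inner vertex has degree~3, and at least two of its neighbors are inner.

Now let $v$ be as in~(2), with $x_1$ inner. Let $a_{ij}$ be a common neighbor of
$x_i,x_j,x_4$. Since $x_4$ is not adjacent to~$v$, we have $a_{ij}\ne v$. If two of the $a_{ij}$
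were the same vertex~$a$, then $v$ and $a$ would form a $K_{2,3}$ with $x_1,x_2,x_3$. One of its
three 4-cycles has a vertex in its interior, and all three pass through~$v$, contrary to~(1).

Thus $v,a_{12},a_{13}$ are distinct neighbors of~$x_1$. By (1), the 4-cycles
\[
x_1\,v\,x_2\,a_{12},\qquad x_1\,v\,x_3\,a_{13},\qquad x_1\,a_{12}\,x_4\,a_{13}
\]
bound faces. So every two of the edges $x_1v$, $x_1a_{12}$, $x_1a_{13}$ are consecutive
around~$x_1$. This means that $x_1$ has degree~3, contrary to~(i).
\end{proof}

\section{The proof}

\subsection{Gadgets}\label{s:gadgets}

In this section and the next, up to Corollary~\ref{c:pair}, $H$ is a fixed connected
non-bipartite planar core. A \emph{gadget} is a diagram in which some solid edges are
\emph{marked}. The ends of the marked edges are the \emph{marked vertices}, and one of them is
the \emph{root}. We choose the subgraph $R$, and define one gadget $J_w$ with root of color $w$
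for each color $w$ that occurs on marked vertices. There are two cases.

\paragraph{Case 1: $H$ contains a triangle and $H\ne K_3$.}
Let $R$ be a triangle of~$H$. Since $H$ is connected, some $p\in V(R)$ has a neighbor
outside~$R$.

For $w\in V(R)$, the solid part of $J_w$ is a wheel with six spokes. The hub is the root and has
color~$w$. The rim is colored alternately by the other two vertices of~$R$. All edges of the wheel
are marked. Choose a rim color different from~$p$, and join the three rim vertices of that color
by a dashed triangle, drawn outside the wheel.

\paragraph{Case 2: $H=K_3$, or $H$ has no triangle.}
Let $R$ be a block of $H$ that contains at most one cut vertex of~$H$. As $H$ has no vertex of
degree~1, the block $R$ is 2-connected. There is a vertex $u\in V(R)$ that has degree 2 or~3
in $H$ and is not a cut vertex. This is clear for~$K_3$. Otherwise the sum of $4-\deg_R(x)$ over
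$x\in V(R)$ is at least~8, and each term is at most~2. So at least four vertices have degree at
most~3 in~$R$, and at most one of them is a cut vertex.

We define an $H$-colored graph $L$ with three special vertices $t_1,t_2,t_3$.
\begin{itemize}
\item If $u$ has degree~3, then $L=H-u$, and $t_1,t_2,t_3$ are the neighbors of~$u$.
\item If $u$ has degree~2, then $t_2,t_3$ are its neighbors, and $L$ is $H-u$ together with a new
isolated vertex $t_1$ of color~$t_2$.
\end{itemize}
Let $t$ be the color of~$t_1$; it is a neighbor of $u$ in~$R$. In both cases, adding to $L$ a
common neighbor of $t_1,t_2,t_3$ gives a planar graph that contains~$H$. Hence $L$ can be drawn
outside a disc with $t_1,t_2,t_3$ on its boundary. Also, under a homomorphism from $L$ to an
$H$-free graph, the images of $t_1,t_2,t_3$ have no common neighbor.

We need one operation on plane diagrams. Let $va$ and $vb$ be solid edges that are consecutive on
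the boundary of a face. To \emph{brace} them, add in this face a new vertex $v'$ with the color
of~$v$. Join $v'$ by solid edges to $a$ and~$b$, and by a dashed edge to~$v$.

\medskip\noindent
\emph{The gadget $J_t$.} Take $L$ with root~$t_1$. Inside the disc add vertices $y_1,y_2$ adjacent
to $t_1$ and~$t_2$, and vertices $z_1,z_2$ adjacent to $t_1$ and~$t_3$. All four have color~$u$,
and they appear around $t_1$ in the order $y_1,y_2,z_2,z_1$. Mark the four edges from $t_1$ to
these vertices. Add dashed edges $y_1y_2$ and $z_1z_2$ inside the 4-cycles $t_1y_1t_2y_2$ and
$t_1z_1t_3z_2$. Finally, brace the three pairs of marked edges that are consecutive in the order
$y_1,y_2,z_2,z_1$.

\medskip\noindent
\emph{The gadget $J_u$.} Take a plane dashed $K_4$ with vertices $x_1,\dots,x_4$ of color~$t$. In
the face not incident with $x_i$ put a vertex $a_i$ of color~$u$, and join it by marked solid
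edges to the three vertices of that face. The root is~$a_4$. For every~$i$, brace all three pairs
of marked edges at~$a_i$.

\medskip
The following lemma covers both cases.

\begin{lemma}\label{l:gadget}
Let $f$ be a homomorphism from the realization of a gadget to an $H$-free graph~$X$. Then $f$ maps
all marked edges into one block of~$X$. For the gadget $J_t$ of Case~2, the images of
$y_1,y_2,z_1,z_2$ are distinct.
\end{lemma}

\begin{proof}
In Case~1, each triangle of the wheel is mapped onto a triangle, and consecutive triangles share an
edge. So they are all mapped into one block.

Consider Case~2. In $J_t$ we have $f(y_1)\ne f(y_2)$ and $f(z_1)\ne f(z_2)$ by
Lemma~\ref{l:split}(b). If $f(y_i)=f(z_j)$, then this vertex is a common neighbor of
$f(t_1),f(t_2),f(t_3)$, which is impossible. In $J_u$ the images of $x_1,\dots,x_4$ are distinct,
again by Lemma~\ref{l:split}(b).

Thus every braced pair $va,vb$ satisfies $f(a)\ne f(b)$. We also have $f(v)\ne f(v')$. So
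$v\,a\,v'\,b$ is mapped onto a 4-cycle, and the images of $va$ and $vb$ lie in the same block.
This settles~$J_t$. For $J_u$ it shows that the three marked edges at $a_i$ are mapped into one
block. The blocks obtained for two different values of $i$ share two of the vertices $f(x_j)$,
so they are equal.
\end{proof}

\subsection{Trees of gadgets}

We now glue gadgets together, keeping all colors and marks. Start with any gadget. Its root has
\emph{generation}~0 and its other marked vertices have generation~1. For $k=1,\dots,m$ do the
following. For every marked vertex $x$ of generation~$k$, take a new copy of $J_w$, where $w$ is
the color of~$x$, and attach it with its root at~$x$. The marked vertices created in this step have
generation $k+1$. We use two ways of attaching.
\begin{itemize}
\item In a \emph{vertex-tree of depth $m$}, we only identify the root with~$x$.
\item In an \emph{edge-tree of depth $m$}, we choose a marked edge $xa$ of the gadget in which $x$ was
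created. We identify it with a marked edge at the root of the new copy, the root going to~$x$.
\end{itemize}
An edge with the right colors exists in the new copy. In Case~1 the hub has neighbors of both other
colors of~$R$, and in Case~2 all marked edges have colors $u$ and~$t$.

Both kinds of trees are diagrams. No vertex is the root of two gadgets. A marked vertex of generation
$k\le m$ is the root of a gadget whose marked vertices all have generation at most $k+1$.

\begin{lemma}\label{l:below}
The realization $F$ of a vertex-tree or an edge-tree is connected and planar, and $F<H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:split}(a) and Lemma~\ref{l:section}, it remains to show that $F$ has no section.
Suppose $\sigma$ is one. By Lemma~\ref{l:split}(c), $\sigma(R)$ lies in the solid part.

In Case~1, the vertex $\sigma(p)$ belongs to the solid part and has color~$p$, so it is not an end of
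a dashed edge. All its neighbors in $F$ therefore have colors in~$V(R)$. But $p$ has a neighbor outside~$R$,
a contradiction.

In Case~2, the copies of $L$ are pairwise disjoint, because the only marked vertex of such a copy is
the root of its gadget. Every solid edge outside these copies has an end of color~$u$. The graph $R-u$
is connected and has an edge, so $\sigma$ maps it into the copy of $H-u$ in a single gadget~$J_t$.
In particular $\sigma(t_2)$ and $\sigma(t_3)$ are the vertices $t_2$ and $t_3$ of this gadget. In the solid
part, the neighbors of color $u$ of $t_2$ are $y_1,y_2$, and those of $t_3$ are $z_1,z_2$. So no vertex
can serve as~$\sigma(u)$.
\end{proof}

The next theorem is the heart of the construction.

\begin{theorem}\label{t:trees}
Let $N\ge1$, and let $F$ be the realization of a vertex-tree or an edge-tree of depth~$2N$. Let $f$ be a
homomorphism from $F$ to an $H$-free planar graph~$X$. Then the marked vertices have more than $N$
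distinct images. In the case of an edge-tree, all these images lie in one block of~$X$.
\end{theorem}

\begin{proof}
In an edge-tree each new gadget shares a marked edge with an earlier one. So the last statement follows
from Lemma~\ref{l:gadget}.

Let $S_k$ be the set of images of the marked vertices of generation at most~$k$. Suppose that the marked
vertices have at most $N$ images. The $N+1$ nonempty sets $S_0\subseteq S_2\subseteq\dots\subseteq S_{2N}$
cannot all be distinct, so $S_k=S_{k+2}$ for some $k\le 2N-2$. Let $Y$ be the subgraph of $X$ induced
by~$S_k$. Then every marked vertex of generation at most $k+1$ is the root of a gadget whose marked
vertices are all mapped into~$Y$. Every vertex $v$ of $Y$ equals $f(r)$ for some marked vertex $r$ of
generation at most~$k$.

In Case~1, $Y$ contains no $K_4$ by Lemma~\ref{l:free}. Consider the wheel rooted at~$r$. The vertices
of its dashed triangle are mapped to three distinct neighbors $x_1,x_2,x_3$ of~$v$. The other three rim
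vertices supply common neighbors of $v,x_i,x_j$ in~$Y$. This contradicts Lemma~\ref{l:euler1}.

In Case~2, $Y$ has no triangle by Lemma~\ref{l:free}. By Lemma~\ref{l:gadget}, the image of a marked vertex of
color $t$ and generation at most $k+1$ has degree at least~4 in~$Y$. So if $r$ has color~$t$, then $v$ has
degree at least~4. If $r$ has color~$u$, consider the copy of $J_u$ rooted at~$r$. The vertices
$f(x_1),\dots,f(x_4)$ are distinct, and each has degree at least~4 in~$Y$. The first three are neighbors
of~$v$, so $v$ has degree at least~3. If its degree is exactly~3, then condition (i) of Lemma~\ref{l:euler2}
holds, and $f(x_4)$ together with $f(a_1),f(a_2),f(a_3)$ shows that (ii) holds. This contradicts
Lemma~\ref{l:euler2}.
\end{proof}

Comparing the two kinds of trees, we get incomparable graphs.

\begin{corollary}\label{c:pair}
Let $H$ be a connected non-bipartite planar graph and $G$ an $H$-free planar graph. Then there are
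connected planar graphs $A<H$ and $B<H$ such that
\[
A\not\to G,\qquad B\not\to G,\qquad A\not\to B,\qquad B\not\to A .
\]
\end{corollary}

\begin{proof}
We may replace $H$ by its core. Let $b$ be at least $|V(G)|$ and at least the number of vertices in the
realization of each gadget. Let $A$ be the realization of an edge-tree of depth~$2b$. Put
$N=\max\{|V(A)|,|V(G)|\}$, and let $B$ be the realization of a vertex-tree of depth~$2N$. By
Lemma~\ref{l:below}, both graphs are connected and planar, and $A<H$, $B<H$. In particular both are $H$-free.

Every block of $B$ lies in the realization of one gadget. So the blocks of $B$, like those of~$G$, have at most
$b$ vertices, and Theorem~\ref{t:trees} gives $A\not\to B$ and $A\not\to G$. The graphs $A$ and $G$ have at
most $N$ vertices, so the same theorem gives $B\not\to A$ and $B\not\to G$.
\end{proof}

This already answers Question~\ref{q:density}.

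\begin{proofof}{Theorem~\ref{t:density}}
Some non-bipartite component $H_0$ of $H$ does not map to~$G$. Indeed, if $G$ has an edge, then all bipartite
components map to~$G$, while $H$ does not. If $G$ has no edge, any non-bipartite component will do.

Apply Corollary~\ref{c:pair} to $H_0$ and~$G$, and put $F=G+A$. Then $F$ is planar, $G\to F\to H$, and
$F\not\to G$. The connected graph $H_0$ maps neither to $G$ nor to~$A$, so $H\not\to F$.
\end{proofof}

\subsection{Representing posets in an interval}

We use the following theorem of Hubička and Nešetřil~\cite{HuN1}: every countable poset can be represented by
finite oriented paths and the existence of homomorphisms between them. Here homomorphisms preserve the
directions of arcs. It is therefore enough to reproduce the order of oriented paths inside our interval.

\begin{proofof}{Theorem~\ref{t:universal}}
Choose $H_0$ as in the previous proof, and put $G'=G+K_2$. Then $G'$ is $H_0$-free.

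We first find three incomparable graphs. Corollary~\ref{c:pair}, applied to $H_0$ and~$G'$, gives incomparable
graphs $A$ and~$C_0$. The graph $A$ is connected and maps neither to $G'$ nor to~$C_0$; in particular it is not
bipartite. So we may apply the corollary again, to $A$ and $G'+C_0$. This gives incomparable graphs $C_1,C_2<A$ that
map neither to $G'$ nor to~$C_0$. Since $C_0\not\to A$, the graph $C_0$ maps to neither of them.

Thus $C_0,C_1,C_2$ are pairwise incomparable connected non-bipartite planar graphs, with $C_i<H_0$ and $C_i\not\to G$.
Fix a root in each. Let $d$ be the largest diameter of $C_0,C_1,C_2,H_0$. As $H_0$ is connected and not bipartite,
we can choose $\ell>2d$ such that any two vertices of $H_0$, equal or not, are joined by a walk of length exactly~$\ell$.

Let $P$ be an oriented path. Replace each arc $xy$ by an undirected path $x\,x'\,x''\,y$, and give its vertices the labels
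$0,1,2,0$, in this order. Call the resulting labeled path~$P^*$. Observe that $P\to Q$ holds if and only if there is a
label-preserving homomorphism $P^*\to Q^*$. Indeed, a vertex of $Q^*$ with label~1 belongs to a unique arc. Its only neighbor
with label~0 is the tail of that arc, and its neighbor with label~2 leads to the head.

Now replace each vertex of $P^*$ with label $i$ by a copy of~$C_i$, called a \emph{piece}. Replace each edge of $P^*$ by a
path of length $\ell$ between the roots of the two pieces. The resulting graph $m(P)$ is connected and planar. We have
$m(P)\not\to G$, since it contains~$C_0$. We also have $m(P)\to H_0$: map the pieces separately, and extend to the paths by
the choice of~$\ell$.

\medskip\noindent
\emph{Claim.} Let $Z$ be a connected non-bipartite graph of diameter at most~$d$, and let $g:Z\to m(Q)$ be a homomorphism.
Then $g(Z)$ meets exactly one piece, and $Z$ has a homomorphism to that piece.

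\medskip
The graph $g(Z)$ contains a cycle, and all cycles of $m(Q)$ lie in pieces, so it meets a piece. It has diameter at most
$d<\ell$, so it meets no other. Hence it lies in the union of one piece and initial segments of the paths leaving the root of
that piece. These segments can be folded onto an edge of the piece. This proves the claim.

\medskip
Taking $Z=H_0$ shows that $H_0\not\to m(Q)$. As in the previous proof, it follows that $G<G+m(Q)<H$ for every oriented path~$Q$.

Next we show that $m(P)\to m(Q)$ if and only if $P\to Q$. A label-preserving homomorphism $P^*\to Q^*$ clearly gives a homomorphism
$m(P)\to m(Q)$. Conversely, let $g:m(P)\to m(Q)$ be a homomorphism. For a vertex $s$ of~$P^*$, let $\varphi(s)$ be the vertex of $Q^*$
whose piece is met by the image of the piece of~$s$. By the claim, $\varphi$ is well defined. It preserves labels, because
$C_0,C_1,C_2$ are incomparable.

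Let $ss'$ be an edge of~$P^*$. The images of the two roots are at distance at most~$\ell$, and they are within distance $d$ of the
pieces of $\varphi(s)$ and $\varphi(s')$, respectively. So these pieces are at distance at most $\ell+2d<2\ell$, and
$\varphi(s),\varphi(s')$ are equal or adjacent in~$Q^*$. They have different labels, so they are adjacent. Thus $\varphi$ is a
label-preserving homomorphism, and $P\to Q$.

Finally, $m(P)$ is connected and does not map to~$G$. Therefore $G+m(P)\to G+m(Q)$ holds exactly when $m(P)\to m(Q)$, that is, exactly
when $P\to Q$. The theorem now follows from~\cite{HuN1}.
\end{proofof}

\section{Concluding remarks}

Our construction also shows that the bounds of Nešetřil and Ossona de Mendez~\cite{NO} are never planar when the forbidden graphs are
planar and not bipartite.

\begin{corollary}
Let $\cal H$ be a finite nonempty set of connected non-bipartite planar graphs. Consider the class of planar graphs that are $H$-free for
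all $H\in\cal H$. No member $G$ of this class admits a homomorphism from every member.
\end{corollary}

\begin{proof}
Take $H\in\cal H$ minimal with respect to~$<$. Corollary~\ref{c:pair} gives a planar graph $A<H$ with $A\not\to G$. If some $H'\in\cal H$
mapped to~$A$, then $H'<H$, contrary to the choice of~$H$. So $A$ belongs to the class.
\end{proof}

Planarity was used in two ways. It restricts the target, through Lemmas~\ref{l:free}, \ref{l:euler1} and~\ref{l:euler2}. It also allows us to
split a vertex of $H$ without leaving the class. Neither step carries over directly to other minor-closed classes, which suggests the following.

\begin{question}
Let $k\ge5$. Is $K_1<K_2$ the only gap in the class of graphs with no $K_k$ minor? Does every other interval of this class represent every
countable poset?
\end{question}

Theorem~\ref{t:universal} describes the inside of an interval, but not how the intervals fit together. Each of $K_1,K_2,K_3,K_4$ is comparable with
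all planar graphs; sets of graphs with such a property are studied under the name of cuts in~\cite{cuts}. Our method does not decide the following.

\begin{question}
Is there a planar core, other than $K_1,K_2,K_3,K_4$, that is comparable with every planar graph?
\end{question}

\end{document}
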